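# Tree sequences for monotone triangles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fischer proved that for every sequence of trees, the signed number of Gelfand–Tsetlin tree sequences is given by the product formula for Gelfand–Tsetlin patterns. She asked whether there is an analogue for monotone triangles. We construct one for every tree sequence and every integer bottom row. Our enumeration theorem holds for an arbitrary graph sequence and an arbitrary irreflexive relation on the bottom row. The empty relation gives Fischer's theorem, and the linear order gives the monotone triangle polynomial. We also prove a multivariate version. Finally, we show that the long-range interactions in the construction are unavoidable: exactly $n$ of the $n^{n-2}$ trees on $n\ge3$ vertices admit a local rule.

## 1. Known results and new results

For $k\in\mathbb Z^n$ put $a_p=k_p+p-1$. Let $E_p$ be the shift $a_p\mapsto a_p+1$, and let $\Delta_p=E_p-1$. Set
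$$
L_n(a)=\prod_{p<q}\frac{a_q-a_p}{q-p}=\det_{1\le p,j\le n}\binom{a_p}{j-1},
\qquad \omega_0(X,Y)=X+Y^{-1}-XY^{-1}.
$$
Note that $\omega_0(X,1)=\omega_0(1,Y)=1$.

The best previous results fall into two groups.

**General trees, Gelfand–Tsetlin patterns only.** Fischer [1, Theorem 1] proved that the signed number of Gelfand–Tsetlin tree sequences is $L_n(a)$, whatever the underlying trees. Inoue [6, §4] extended the enumeration to sequences whose $i$-th member is any directed graph with $i$ vertices and $i-1$ edges, using signed bijections.

**Monotone triangles, paths only.** By Fischer's operator formula [2], the number of monotone triangles with bottom row $k_1<\dots<k_n$ is
$$
\alpha(n;k)=M_n(a):=\prod_{p<q}\omega_0(E_p,E_q)\,L_n(a). \tag{1}
$$
Signed interpretations for all $k\in\mathbb Z^n$ appear in [1, §5] and [7], and bijective proofs of (1) in [5, 6]. Fischer and Schreier-Aigner [4, Theorem 3.2] gave a multivariate refinement by arrowed Gelfand–Tsetlin patterns. All these models are triangular arrays, so their underlying trees are paths.

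In [1, §5] Fischer asks "whether there is a notion analog to that of Gelfand-Tsetlin tree sequences for monotone triangles". To my knowledge this has remained open. We prove the following.

* **Theorem 1** gives such a notion. It is a common generalization of [1, Theorem 1], its extension to graphs, and formula (1).
* **Theorem 2** is a multivariate version. It extends [4, Theorem 3.2] from paths to all graph sequences, all irreflexive relations and all Laurent polynomial kernels.
* **Theorem 3** classifies the trees on which $\alpha$ has a local rule, and bounds from below the number of interactions needed on the others.

The arrow decorations come from [1, 4]. Expanding a sum over a box into its corners is a standard step in this subject (see [5, 6]). The main new ingredient is the rule in §2, which passes a relation from the vertices of a graph to its edges and places arrows on the pairs that are not passed on. Our proofs are algebraic, and we do not construct signed bijections.

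## 2. Monotone tree sequences

### Graphs

An *$i$-graph* $G$ is a directed graph with vertices named $1,\dots,i$ and edges named $1,\dots,i-1$. Loops and multiple edges are allowed. Each edge $e$ has two *half-edges*, its tail $e^-$ and its head $e^+$. We write $\nu(h)$ for the vertex of a half-edge $h$, and $[\,\cdot\,]$ for the indicator of a statement.

The incidence matrix of $G$ is
$$B_{e,p}=[\nu(e^+)=p]-[\nu(e^-)=p].$$
Let $B^{(r)}$ be $B$ with column $r$ deleted, and put $\varepsilon(G)=\det B^{(1)}$. The columns of $B$ sum to zero, so
$$
\det B^{(r)}=(-1)^{r-1}\varepsilon(G). \tag{2}
$$
If $G$ is not a tree, it contains a cycle and $\varepsilon(G)=0$. If $G$ is a tree, the determinant has a single nonzero term, which matches each edge with its end farther from vertex $1$. This term is Fischer's sign of the tree.

A *graph sequence* is $\mathcal G=(G_1,\dots,G_n)$, where $G_i$ is an $i$-graph. Edge $e$ of $G_i$ is identified with vertex $e$ of $G_{i-1}$. Put $\varepsilon(\mathcal G)=\prod_i\varepsilon(G_i)$.

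### The derived relation and the links

Let $\prec$ be an irreflexive relation on the vertices of $G$. It need not be transitive. Call $p$ a *transit vertex* if it has neighbours $q,q'$ with $q\prec p\prec q'$. Write $p\trianglelefteq q$ if $p\prec q$, or if $p=q$ is a transit vertex.

* For distinct edges $e,f$, put $e\prec' f$ if $\nu(h)\trianglelefteq\nu(h')$ for all four pairs consisting of a half $h$ of $e$ and a half $h'$ of $f$. This is the *derived relation*.
* A *link* is an ordered pair $(h,h')$ of halves of distinct edges $e,f$ such that $\nu(h)\trianglelefteq\nu(h')$ but $e\not\prec' f$.

Thus, for halves $h,h'$ of distinct edges $e,f$,
$$
[\nu(h)\trianglelefteq\nu(h')]=[e\prec' f]+[(h,h')\text{ is a link}]. \tag{3}
$$

Given $\mathcal G$ and an irreflexive relation $\prec$ on $\{1,\dots,n\}$, put $\prec_n=\prec$. Recursively, let $\prec_{i-1}$ be the relation derived from $\prec_i$ in $G_i$. This determines the links of every $G_i$, independently of any labels.

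### The objects

**Definition.** A *monotone graph sequence* of type $(\mathcal G,\prec)$ with bottom labels $a\in\mathbb Z^n$ consists of:

* vectors $a^{(i)}\in\mathbb Z^i$ for $1\le i\le n$, with $a^{(n)}=a$;
* one of the arrows $\rightarrow,\leftarrow,\leftrightarrow$ on each link of each $G_i$.

Each half-edge $h$ of $G_i$ starts with the value $a^{(i)}_{\nu(h)}$. On a link $(h,h')$, the arrow $\rightarrow$ adds $1$ to the value of $h$, the arrow $\leftarrow$ subtracts $1$ from the value of $h'$, and $\leftrightarrow$ does both. Let $A_h$ be the resulting value. For every edge $e$ of $G_i$ we require
$$
A_{e^-}\le a^{(i-1)}_e<A_{e^+}\qquad\text{or}\qquad A_{e^+}\le a^{(i-1)}_e<A_{e^-}. \tag{4}
$$
In the second case $e$ is an *inversion*. The sign of the object is $(-1)^{\#\text{inversions}+\#\leftrightarrow}$.

There are finitely many such objects. When all $G_i$ are trees we call them *monotone tree sequences*.

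**Theorem 1.** For every graph sequence $\mathcal G$, every irreflexive relation $\prec$ and every $a\in\mathbb Z^n$, the signed number of monotone graph sequences is
$$
\varepsilon(\mathcal G)\prod_{p\prec q}\bigl(E_p+E_q^{-1}-E_pE_q^{-1}\bigr)\prod_{p<q}\frac{a_q-a_p}{q-p}.
$$

In particular, let $\mathcal G$ be **any** tree sequence, let $\prec$ be the usual order $<$, and include the factor $\varepsilon(\mathcal G)$ in the sign, as Fischer does. Then the signed number is $\alpha(n;k)$ for all $k\in\mathbb Z^n$. For $k=(1,\dots,n)$ it is the number of $n\times n$ alternating sign matrices, which by [8] equals
$$\prod_{j=0}^{n-1}\frac{(3j+1)!}{(n+j)!}.$$

### Three special cases

**The empty relation.** There are no links at any level. For trees, the objects are exactly Gelfand–Tsetlin tree sequences, with all labels lowered by $1$. Theorem 1 becomes [1, Theorem 1].

**Paths with the order $<$.** Let edge $e$ run from $e$ to $e+1$. The derived relation is again $<$. The only links of $G_i$ are $(p^-,(p-1)^+)$ for $1<p<i$, one at each interior vertex. We obtain the "fourth extension" of monotone triangles in [1, §5], without the redundant arrows on the first and last entries of each row.

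**A star with the order $<$.** If $G_n$ is a star centred at $1$, the derived relation is empty. All arrows then lie in $G_n$, and the other levels are undecorated, as in the operator formula (1).

For example, take $n=3$ and $k=(1,2,3)$, so $a=(1,3,5)$. Let $G_3$ have first edge $e=(1,2)$ and second edge $f=(1,3)$, and let $G_2$ be the edge $(1,2)$. The links are $(e^-,f^+)$, $(f^-,e^+)$ and $(e^+,f^+)$. Without arrows the signed count would be
$$\sum_{b_e=1}^{2}\sum_{b_f=1}^4(b_f-b_e)=8.$$
Summing over the arrows of a link $(h,h')$ applies $1+\Delta_h(1-E_{h'}^{-1})$ to the summation bounds. The three links give corrections $-3$, $1$ and $1$. A product of two corrections vanishes, because it takes differences in both bounds of one edge. The total is $7$, the number of $3\times3$ alternating sign matrices.

## 3. The multivariate theorem

Fix a nonzero Laurent polynomial $\omega(X,Y)=\sum_{j,l}\omega_{jl}X^jY^l$ over a field of characteristic zero. For this version we add some one-ended links.

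Consider an $i$-graph, $i\ge2$, with a relation $\prec$. Put
$$d^+(p)=\#\{q:p\prec q\},\qquad d^-(p)=\#\{q:q\prec p\}.$$
Define $d'^{\pm}(e)$ in the same way from $\prec'$. Let $\ell^+(h)$ and $\ell^-(h)$ be the numbers of links starting and ending at $h$. Let $\kappa$ be the least nonnegative integer for which
$$
s^\pm(h):=\kappa+d^\pm(\nu(h))-d'^{\pm}(e)-\ell^\pm(h)\ \ge0 \tag{5}
$$
for both signs, every edge $e$ and both halves $h$ of $e$.

Attach to $h$ a total of $s^+(h)$ distinguishable *stubs* $(h,*)$ and $s^-(h)$ distinguishable stubs $(*,h)$, where $*$ is a dummy symbol. Links and stubs together are called *arcs*. If there are $N$ arcs, put
$$
\gamma=N+|{\prec'}|-|{\prec}|-2(i-1)\kappa,
$$
where $|{\prec}|$ is the number of related ordered pairs. Write $\kappa_i,\gamma_i$ for the values belonging to $(G_i,\prec_i)$, and set
$$
C_i=\omega(X_i,X_i)^{\gamma_i}\prod_{j<i}\bigl(\omega(X_j,X_i)\,\omega(X_i,X_j)\bigr)^{\kappa_i}.
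$$

A *decoration* assigns to each arc $(h,h')$ a pair $(j,l)$ with $\omega_{jl}\neq0$. This adds $j$ to the value of $h$ and $l$ to the value of $h'$. Let $\sigma_i$ be the sum of all amounts added in $G_i$, including those added to $*$. The labels must again satisfy (4). Writing $|a|$ for the sum of the entries of $a$, we give the decorated labelling the weight
$$
(-1)^{\#\text{inversions}}\prod_{\text{arcs}}\omega_{jl}\;\cdot\;X_1^{a^{(1)}_1}\prod_{i=2}^nX_i^{\,|a^{(i)}|-|a^{(i-1)}|-(i-1)+\sigma_i}.
$$
Let $Z(\mathcal G,\prec;a)$ be the sum of these weights. Finally, put
$$
V_n=\prod_{1\le i<j\le n}(X_j-X_i),\qquad
F_\prec(a)=\prod_{p\prec q}\omega(E_p,E_q)\ \frac{\det_{1\le p,j\le n}(X_j^{a_p})}{V_n}.
$$

**Theorem 2.** For all $\mathcal G$, $\prec$, $\omega$ and $a\in\mathbb Z^n$,
$$
Z(\mathcal G,\prec;a)=\varepsilon(\mathcal G)\,C_2\cdots C_n\,F_\prec(a).
$$

So the graph sequence affects the generating function only through an explicit factor that does not depend on $a$.

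For the empty relation there are no arcs, every $C_i$ is $1$, and $F_\prec$ is the Schur function.

For paths with the order $<$, formula (5) gives $\kappa_i=0$ and one stub at each end of the path, so $\gamma_i=1$. With $\omega=t+uX+vY^{-1}+wXY^{-1}$, the objects are arrowed Gelfand–Tsetlin patterns and we recover [4, Theorem 3.2]. The only difference is that [4] also decorates the top entry, which contributes a factor $\omega(X_1,X_1)$.

With $\omega=1-\tau X/Y$ and the order $<$, the function $F_<$ is the symmetrization of
$$\prod_pX_p^{k_p}\prod_{p<q}\frac{X_q-\tau X_p}{X_q-X_p}.$$
Hence Hall–Littlewood polynomials also have a model on every tree sequence.

## 4. Proofs of Theorems 1 and 2

Let $n\geq2$. Put $m=n-1$, $z=X_n$, and $Y_e=X_e$ for $1\le e\le m$. Edges, arcs, $\kappa$ and $\gamma$ refer to $(G_n,\prec)$.

A *choice* $c$ selects one half $c(e)$ of each edge $e$. Put $p_e=\nu(c(e))$, and let $\operatorname{sgn}c$ be $-1$ to the number of selected tails. Set $x_h=Y_e$ if $h=c(e)$. Set $x_h=z$ if $h$ is unselected or $h=*$. Define
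$$
Q_c=\prod_{e\prec'f}\omega(Y_e,Y_f)\prod_{\text{arcs }(h,h')}\omega(x_h,x_{h'}).
$$

**Lemma.**

(a) If $p_e=p_f$ for two distinct edges $e,f$, then $Q_c$ is symmetric in $Y_e$ and $Y_f$.

(b) Suppose the $p_e$ are distinct, and let $r$ be the one vertex not among them. Put $\xi_{p_e}=Y_e$ and $\xi_r=z$. Then
$$Q_c=C_n\prod_{p\prec q}\omega(\xi_p,\xi_q).$$

*Proof.* Put
$$
\mu_e^+=\#\{f\ne e:p_e\trianglelefteq p_f\},\qquad
\mu_e^-=\#\{f\ne e:p_f\trianglelefteq p_e\},\qquad
\mu=\sum_e\mu_e^+ .
$$
We sort the arcs according to which of their ends are selected.

*Both ends selected.* By (3), these arcs and the first product in $Q_c$ together give one factor $\omega(Y_e,Y_f)$ for each ordered pair $e\neq f$ with $p_e\trianglelefteq p_f$. There are $\mu-|{\prec'}|$ such arcs.

*One end selected.* By (5), exactly $\kappa+d^+(p_e)-d'^+(e)$ arcs start at $c(e)$. By (3), exactly $\mu_e^+-d'^+(e)$ of them end at a selected half-edge. Each of the remaining $\kappa+d^+(p_e)-\mu_e^+$ contributes $\omega(Y_e,z)$. Arcs ending at $c(e)$ are counted in the same way.

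*No end selected.* Put $D=\sum_e(d^+(p_e)+d^-(p_e))$. By inclusion–exclusion, the number of these arcs is
$$
N-\bigl(2m\kappa+D-2|{\prec'}|\bigr)+\bigl(\mu-|{\prec'}|\bigr)=\gamma+|{\prec}|+\mu-D.
$$

Altogether,
$$
\begin{aligned}
Q_c={}&\omega(z,z)^{\gamma+|\prec|+\mu-D}
\prod_{\substack{e\ne f\\ p_e\trianglelefteq p_f}}\omega(Y_e,Y_f)\\
&\times\prod_e\omega(Y_e,z)^{\kappa+d^+(p_e)-\mu_e^+}\,
\omega(z,Y_e)^{\kappa+d^-(p_e)-\mu_e^-}.
\end{aligned}\tag{6}
$$

If $p_e=p_f$, then exchanging $e$ and $f$ preserves the index set of the first product, and $\mu_e^\pm=\mu_f^\pm$. This proves (a).

In case (b), $\trianglelefteq$ agrees with $\prec$ on distinct vertices, so
$$d^+(p_e)-\mu_e^+=[p_e\prec r],\qquad d^-(p_e)-\mu_e^-=[r\prec p_e].$$
The sum $D$ counts each related pair involving $r$ once and each of the $\mu$ other related pairs twice. Hence $D=|{\prec}|+\mu$. Substituting in (6) proves (b). ∎

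If $G_n$ is a tree, a choice as in (b) exists. Then $\gamma$ counts the arcs with no selected end, so $\gamma\ge0$ and $C_n$ is a Laurent polynomial.

From now on, $\sum_{b\in[A,B)}$ means $\sum_{A\le b<B}$ if $A\le B$, and $-\sum_{B\le b<A}$ otherwise. This convention accounts for the signs of the inversions.

**Proof of Theorem 2.** For $n=1$ both sides equal $X_1^{a_1}$. By induction, applied to $(G_1,\dots,G_{n-1})$ and $\prec'$, it suffices to prove that
$$
S:=\sum_{\text{decorations of }G_n}\ \prod_{\text{arcs}}\omega_{jl}
\sum_{b\in\prod_e[A_{e^-},A_{e^+})}z^{|a|-|b|-m+\sigma_n}F_{\prec'}(b)
$$
equals $\varepsilon(G_n)\,C_n\,F_\prec(a)$.

Let $\mathcal A_j$ denote the signed sum over all permutations of $X_1,\dots,X_j$, and put
$$U(\xi_1,\dots,\xi_n)=\prod_{p\prec q}\omega(\xi_p,\xi_q)\prod_p\xi_p^{a_p}.$$
Expanding the determinants in the definition of $F$ gives
$$
F_\prec(a)=\frac{\mathcal A_nU(X_1,\dots,X_n)}{V_n},\qquad
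F_{\prec'}(b)=\frac1{V_m}\,\mathcal A_m\Bigl[\prod_{e\prec'f}\omega(Y_e,Y_f)\prod_eY_e^{b_e}\Bigr].
$$

Let $\sigma(h)$ be the total amount that a decoration adds to $h$, so $A_h=a_{\nu(h)}+\sigma(h)$. The exponent of $z$ in $S$ can be written as
$$
|a|-\sum_ha_{\nu(h)}+\sigma(*)+\sum_e\bigl(A_{e^-}+A_{e^+}-1-b_e\bigr),
$$
where $h$ runs over the half-edges. For all integers $A,B$,
$$
\sum_{b\in[A,B)}z^{A+B-1-b}Y^b=\frac{z^AY^B-z^BY^A}{Y-z}.
$$
Apply this identity to every edge. The product of the numerators is $\sum_c\operatorname{sgn}c\prod_hx_h^{A_h}$. The product of the denominators is symmetric in the $Y_e$, so it can be taken outside $\mathcal A_m$, and
$$V_m\prod_e(Y_e-z)=(-1)^mV_n.$$
For fixed $c$, the sum over decorations is
$$
\sum_{\text{decorations}}\ \prod_{\text{arcs}}\omega_{jl}\cdot z^{\sigma(*)}\prod_hx_h^{\sigma(h)}=\prod_{\text{arcs }(h,h')}\omega(x_h,x_{h'}).
$$
Therefore
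$$
S=\frac{(-1)^m}{V_n}\sum_c\operatorname{sgn}c\ \mathcal A_m\Bigl[Q_c\,z^{|a|-\sum_ea_{p_e}}\prod_eY_e^{a_{p_e}}\Bigr]. \tag{7}
$$

If $p_e=p_f$ for some $e\ne f$, the bracket is symmetric in $Y_e,Y_f$ by part (a) of the Lemma, so the term vanishes.

Otherwise the $p_e$ omit exactly one vertex $r$. By part (b), the antisymmetrized bracket equals $C_n\operatorname{sgn}(p_1,\dots,p_m)\,U_r$. Here $\operatorname{sgn}(p_1,\dots,p_m)$ is the sign of the permutation that sorts this list, and
$$
U_r=\mathcal A_m\,U(Y_1,\dots,Y_{r-1},z,Y_r,\dots,Y_m).
$$
The sum of $\operatorname{sgn}c\cdot\operatorname{sgn}(p_1,\dots,p_m)$ over the choices omitting exactly $r$ is the Leibniz expansion of $\det B^{(r)}$. By (2) and (7),
$$
S=\frac{\varepsilon(G_n)C_n}{V_n}\sum_{r=1}^n(-1)^{n-r}U_r .
$$
The last sum is $\mathcal A_nU(X_1,\dots,X_n)$, with the permutations grouped by the position $r$ of $X_n$. Hence $S=\varepsilon(G_n)C_nF_\prec(a)$. ∎

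**Proof of Theorem 1.** In Theorem 2 take $\omega=\omega_0$ and $X_1=\dots=X_n=1$. Every $C_i$ becomes $1$, and the Laurent polynomial $\det(X_j^{a_p})/V_n$ becomes $L_n(a)$ by Weyl's dimension formula. The decorations $(1,0)$, $(0,-1)$, $(1,-1)$ are the three arrows, with coefficients $1,1,-1$.

It remains to remove the stubs. On a stub $(h,*)$, the decorations $(1,0)$ and $(1,-1)$ have the same effect on (4) and opposite signs, so they cancel. The remaining decoration has weight $1$ and no effect on (4). On a stub $(*,h)$, the decorations $(0,-1)$ and $(1,-1)$ cancel in the same way. Thus $Z$ specializes to the signed count defined in §2. ∎

## 5. Long-range links cannot be avoided

On the standard path, every link joins two half-edges at the same vertex. On other trees, links may join distant edges. We now show that this is forced, even if the upper levels of the model are replaced by a completely arbitrary function.

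Let $T$ be an $n$-graph that is a tree. A *representation of $M_n$ on $T$* is a pair $(P,\Phi)$ with the following properties. The first entry $P$ is a complex Laurent polynomial in the shifts $E_h$ of the half-edge values $A_h$. The second entry is any function $\Phi:\mathbb Z^{n-1}\to\mathbb C$. They must satisfy
$$
M_n(a)=\Bigl[P\sum_{b\in\prod_e[A_{e^-},A_{e^+})}\Phi(b)\Bigr]_{A_h=a_{\nu(h)}}\qquad\text{for all }a\in\mathbb Z^n. \tag{8}
$$
Thus $P$ encodes a finite system of weighted decorations that shift the bounds. Theorem 1 gives a representation on every tree, with
$$P=\prod_{\text{links }(h,h')}\omega_0(E_h,E_{h'}),\qquad P(1,\dots,1)=1.$$

Call a representation *local* if $P$ is a product of factors, each involving only the half-edges at one vertex or only the two halves of one edge. Fischer's theorem shows that $L_n$ has such a representation on every tree, with $P=1$.

**Theorem 3.** Let $n\ge3$.

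(a) $M_n$ has a local representation on $T$ if and only if the underlying undirected tree is obtained by deleting one edge from the cycle $1,2,\dots,n,1$.

(b) Let $(P,\Phi)$ be a representation with $P(1,\dots,1)\ne0$, and fix any factorization of $P$ into Laurent polynomials. Say that two edges *interact* if some factor involves a half of each. Then an edge with ends $r<s$ interacts with at least $\min(s-r,\;n-s+r)-1$ other edges.

*Proof.* **Step 1: existence in (a).** For the standard path, the representation given by Theorem 1 is local. Fischer [3] proved the polynomial identity
$$\alpha(n;k_1,\dots,k_n)=(-1)^{n-1}\alpha(n;k_2,\dots,k_n,k_1-n).$$
Since $M_n$ is invariant under simultaneous translation of its arguments, this says
$$M_n(a_1,\dots,a_n)=(-1)^{n-1}M_n(a_2,\dots,a_n,a_1).$$
So every cyclic rotation of the standard path has a local representation. Reversing or renaming edges only changes the sign of $\Phi$ or permutes its arguments.

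**Step 2: one equation for each root.** Let $(P,\Phi)$ be any representation. Put $H(b)=\sum_{b'\in\prod_e[0,b_e)}\Phi(b')$, so that $\prod_e\Delta_e\,H=\Phi$.

For a choice $c$ as in §4, let $P_c$ be obtained from $P$ by replacing $E_{c(e)}$ with the shift $E_e$ of $b_e$, and all unselected $E_h$ with $1$. Expanding the box sum into its corners turns (8) into
$$
M_n(a)=\sum_c\operatorname{sgn}c\,(P_cH)(a_{p_1},\dots,a_{p_{n-1}}). \tag{9}
$$
Fix a vertex $r$ and apply $\prod_{p\ne r}\Delta_p$, acting on the variables $a_p$.

On the right, a term can survive only if every vertex other than $r$ is selected. In a tree there is exactly one such choice, which we call $c_r$: each edge $e$ selects its end $p_e^r$ farther from $r$.

On the left, take differences in the rows $p\neq r$ of the determinant for $L_n$ and expand along the first column. This gives $(-1)^{r-1}L_{n-1}(a_1,\dots,\widehat{a_r},\dots,a_n)$. The shift $E_r$ acts trivially on this function, and $\omega_0(X,1)=\omega_0(1,Y)=1$. So the left side becomes $(-1)^{r-1}M_{n-1}(a_1,\dots,\widehat{a_r},\dots,a_n)$.

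Write $L=L_{n-1}(b)$. Since $L$ is antisymmetric, we obtain
$$
P_{c_r}\Phi=\pm W_rL,\qquad W_r=\prod_{e,f:\ p_e^r<p_f^r}\omega_0(E_e,E_f). \tag{10}
$$

**Step 3: the annihilator of $L$.** The ring $R=\mathbb C[[\Delta_1,\dots,\Delta_{n-1}]]$ acts on polynomials in $b$. Each $W_r$ is a unit of $R$, since its constant term is $1$. Let $J\subset R$ be the ideal annihilating $L$. We need three classical facts about $J$.

1. $J$ is stable under permutations of the variables, because $L$ is antisymmetric.
2. $J$ contains the homogeneous components of its elements. Indeed, $L$ is a combination of basis elements $\prod_e\binom{b_e}{j_e}$ with $\sum_e j_e$ fixed, and $\Delta_e$ lowers $j_e$ by one.
3. $J$ contains no divisor of $\prod_{e<f}(\Delta_f-\Delta_e)$. Indeed, expanding both this product and $L$ as determinants shows that it sends $L$ to $(n-1)!\neq0$.

**Step 4: comparing adjacent roots.** Fix an edge $e$ with ends $r<s$. The choices $c_r$ and $c_s$ agree on every edge $f\ne e$. The map $f\mapsto p_f^r$ is a bijection from these edges to the vertices other than $r,s$.

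Let $I$ be the set of edges $f\ne e$ with $r<p_f^r<s$, and let $O$ be the set of the remaining edges $f\ne e$. Then
$$|I|=s-r-1,\qquad |O|=n-s+r-1.$$
We have $p_e^r=s$ and $p_e^s=r$. Also $\omega_0(1+x,1+y)=1+xy-xy^2+(\text{degree}\ge4)$. Hence
$$
\rho:=\frac{W_r}{W_s}=\prod_{f\in I}\frac{\omega_0(E_f,E_e)}{\omega_0(E_e,E_f)}
=1+\sum_{f\in I}\Delta_e\Delta_f(\Delta_f-\Delta_e)+(\text{degree}\ge4). \tag{11}
$$

Write $P=P'P''$, where $P'$ is the product of the factors involving a half of $e$. Then $P''_{c_r}=P''_{c_s}$. Put $\Psi=P''_{c_r}\Phi$, $u=P'_{c_r}$ and $v=P'_{c_s}$. By (10),
$$
u\Psi=\pm W_rL,\qquad v\Psi=\pm W_sL. \tag{12}
$$
We now define a set $K$ of edges, separately for the two parts of the theorem.

*In part (b),* let $K$ be the set of other edges interacting with $e$. Then $u$ and $v$ involve only $E_e$ and the $E_f$ with $f\in K$. Both are units of $R$, since $P'(1,\dots,1)\ne0$.

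*In part (a),* assume the representation is local, and let $K=\varnothing$. No edge $f\ne e$ selects a half-edge at $r$ or $s$, so $u$ and $v$ involve only $E_e$. They are nonzero by (12). Divide both by the largest power of $\Delta_e$ that divides both, and apply that power to $\Psi$. Then (12) still holds, and at least one of $u,v$ is a unit of $R$.

In either case, (12) gives $vW_rL=\pm uW_sL$. Dividing by units, we find that
$$\rho-\varphi\in J\quad\text{or}\quad\rho^{-1}-\varphi\in J$$
for some power series $\varphi$ involving only $\Delta_e$ and the $\Delta_f$ with $f\in K$.

**Step 5: $K$ contains $I$ or $O$.** Suppose instead that there are edges $f\in I\setminus K$ and $g\in O\setminus K$. Let $\varphi_3$ be the cubic part of $\varphi$. By (11) and fact 2, for one choice of sign,
$$
\sum_{j\in I}\Delta_e\Delta_j(\Delta_j-\Delta_e)\pm\varphi_3\in J .
$$
Exchange $\Delta_f$ and $\Delta_g$, which fixes $\varphi_3$, and subtract. With $x=\Delta_e$, $y=\Delta_f$ and $y'=\Delta_g$, fact 1 gives
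$$
xy(y-x)-xy'(y'-x)\in J .
$$
Summing over the three cyclic permutations of $x,y,y'$ yields
$$
2(y-x)(y'-x)(y'-y)\in J,
$$
which contradicts fact 3.

Hence $|K|\ge\min(|I|,|O|)$, which proves (b). In the local case $K$ is empty, so every edge has $s=r+1$ or $(r,s)=(1,n)$. Thus $T$ is a spanning tree of the cycle $1,2,\dots,n,1$, which completes (a). ∎
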